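\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bx}{\mathbf x}
\newcommand{\bp}{\mathbf p}
\newcommand{\br}{\mathbf r}
\newcommand{\dz}[1]{\langle #1\rangle}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hdim}{HDim}
\DeclareMathOperator{\NE}{NE}

\title[A short proof of the dichotomy for nonergodic directions]{A short proof of the dichotomy for the Hausdorff dimension of nonergodic directions on slit tori}
\author{Claude}
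\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X_{\lambda,\mu}$ be the surface made of two square tori joined along a slit with irrational holonomy $(\lambda,\mu)$. Wei, extending work of Cheung, Hubert and Masur, proved that its set of nonergodic directions has Hausdorff dimension $\frac12$ if the best approximation denominators of $(\lambda,\mu)$ satisfy the P\'erez-Marco condition, and $0$ otherwise. We give a short proof, valid for every irrational vector and every norm. The tree of slits of the earlier proofs is replaced by a single rule for choosing the partial quotients of a continued fraction. Apart from textbook facts, the only result we assume is Masur's general upper bound $\frac12$.
\end{abstract}
\maketitle

\section{Introduction}
A translation surface $(X,\omega)$ is a compact Riemann surface with a nonzero holomorphic $1$-form. In each direction it carries a straight-line flow which preserves area. We write $\NE(X,\omega)$ for the set of directions in which this flow is not ergodic. Kerckhoff, Masur and Smillie \cite{KMS} proved that this set has Lebesgue measure zero, and Masur \cite{Ma} proved that
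\begin{equation}\label{eq:Masur}
\Hdim\NE(X,\omega)\le\tfrac12\qquad\text{for every translation surface }(X,\omega).
\end{equation}

Cut two copies of the torus $T=\R^2/\Z^2$ along the segment from $0$ to $\bx=(\lambda,\mu)$, and glue them crosswise. This gives a double cover $(X_{\lambda,\mu},\omega)$ of $T$, branched over $0$ and $\bx$. Its flows are suspensions of the skew products studied by Veech \cite{Ve} in 1969. For $\mu=0$, Cheung \cite{Ch1} showed in 2003 that equality holds in \eqref{eq:Masur} when $\lambda$ is Diophantine. In an appendix to that paper, Boshernitzan showed that the dimension is $0$ for a residual set of $\lambda$. In 2011, Cheung, Hubert and Masur \cite{CHM} proved that no other value occurs when $\mu=0$, and that a condition of P\'erez-Marco \cite{PM} decides between the two.

Slits in other directions were treated in 2025. Huang \cite{Hu} obtained the dimension $0$ case for the supremum norm, and Wei \cite{Wei} obtained the full dichotomy for all norms. The lower bounds in \cite{CHM,Wei} rest on trees of ``normal'' slits, a method that Wei and Yang \cite{WY} have since carried over to eigenform loci. Here we prove Wei's theorem without it.

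\subsection{Statement of main results}
We call $\bx$ \emph{irrational} if $\bx\notin\Q^2$.

\begin{theorem}[{\cite[Theorem 1.1]{Wei}}]\label{thm:main}
Let $(\lambda,\mu)$ be irrational, and let $\{q_k\}$ be its best approximation denominators for an arbitrary norm $\|\cdot\|$ on $\R^2$. If
\begin{equation}\label{eq:PM}
\sum_k\frac{\log\log q_{k+1}}{q_k}<\infty,
\end{equation}
then $\Hdim\NE(X_{\lambda,\mu},\omega)=\frac12$. Otherwise $\Hdim\NE(X_{\lambda,\mu},\omega)=0$.
\end{theorem}

\begin{definition}
With distances measured in the norm $\|\cdot\|$, put
\[
\psi(t)=\min_{q\in\Z,\ 1\le q\le t}\dist(q\bx,\Z^2)\qquad(t\ge1).
\]
The \emph{best approximation denominators} $1=q_0<q_1<\cdots$ are $1$ and the integers at which $\psi$ drops.
\end{definition}

Since the surface does not depend on the norm, one has the following consequence. It can also be read off from Lemma~\ref{lem:PM}, which involves no dynamics.

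\begin{corollary}[\cite{Wei}]
Whether \eqref{eq:PM} holds is independent of the norm.
\end{corollary}

\subsection{Sketch of main ideas}
We describe a direction by its inverse slope $\theta$, and ignore the countably many rational directions. Let $v_n=(P_n,Q_n)$, where $P_n/Q_n$ are the convergents of $\theta=[a_0;a_1,a_2,\dots]$. Define
\begin{equation}\label{eq:xi}
\xi_n\in(-\tfrac12,\tfrac12]\qquad\text{by}\qquad \xi_n\equiv\tfrac12\,\bx\times v_n\pmod 1,
\end{equation}
where $\times$ is the determinant. The starting point is the criterion
\begin{equation}\label{eq:criterion}
\theta\text{ is nonergodic}\quad\Longleftrightarrow\quad\sum_n|\xi_n|<\infty .
\end{equation}
This criterion is known. Sufficiency goes back to Veech \cite{Ve}, and in geometric form to Masur and Smillie \cite{MS}. The equivalence is a restatement of results of Guenais and Parreau \cite[Proposition 1 and Corollaire 1]{GP}, applied to the rotation by $\theta$ and the parameter $\beta=\lambda-\mu\theta$. Cheung and Eskin \cite{CE} gave a version in terms of slits. We include a direct proof of both implications.

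The new part is the construction of many $\theta$ with $\sum|\xi_n|<\infty$. Since
\begin{equation}\label{eq:rec}
\xi_{n+1}\equiv a_{n+1}\xi_n+\xi_{n-1}\pmod 1,
\end{equation}
the candidates for $\xi_{n+1}$ form an arithmetic progression of step $\xi_n$. Each time this progression passes an integer, it offers two values of $a_{n+1}$ with $|\xi_{n+1}|\le|\xi_n|$. We take the term nearer to the integer, unless it is extremely near, in which case we take the other. This can be continued forever, and it yields a Cantor set of dimension almost $\frac12$ for every irrational $\bx$. No Diophantine property has to be handed down from parent to child.

The first choice at least halves $|\xi_n|$, while the second, a \emph{stall}, hardly changes it. By using only a quarter of the passages, we ensure that stalls occur only when $1/|\xi_n|$ is very close to an integer $q$, and that the error grows rapidly from one stall to the next. The initial error is bounded below in terms of $\psi(q)$. This limits the length of a run of stalls in terms of $\log\log(1/\psi(q))$, which is how \eqref{eq:PM} enters.

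This one rule replaces the Liouville, Diophantine and bounded regions of \cite{CHM,Wei} and the transitions between them. We need no normal or miracle slits, no nearest rational lines and no count of primitive lattice points. Nor do we distinguish cases according to the rational relations or the Diophantine type of $\bx$.

\subsection{Outline of proof}
In \S\ref{s:prelim} we prove sufficiency in \eqref{eq:criterion} and express \eqref{eq:PM} through $\psi$.

\subsubsection{Dimension $0$ case}
In \S\ref{s:zero} we prove necessity in \eqref{eq:criterion}. We deduce that if \eqref{eq:PM} fails, every irrational nonergodic $\theta$ is a Liouville number. The reduction to Liouville numbers goes back to Boshernitzan. The mechanism, that a very good approximation to $\bx$ with denominator $q$ forces many cross products of size at least about $1/q$, is that of \cite{CHM}.

\subsubsection{Dimension $1/2$ case}
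In \S\ref{s:half} we state the rule, bound the runs of stalls, and show that the resulting Cantor set has dimension at least $1/(1+r)$, where $r>1$ is arbitrary. The growth rate $Q_{n+1}\approx Q_n^r$ and the value $1/(1+r)$ are as in \cite{Ch1}; the dimension estimate is of a standard kind, see also \cite{Lu}.

\section{Preliminary}\label{s:prelim}
Fix an irrational $\bx$ and a norm. For real $t$ we write $\dz t=\dist(t,\Z)$. Constants implied by $\ll$ and $O(\cdot)$ may depend on $\bx$, the norm, $\theta$ and the parameter $r$ of \S\ref{s:half}.

We recall some facts about continued fractions \cite{Kh}. We have $v_{-1}=(1,0)$, $v_0=(a_0,1)$ and $v_{n+1}=a_{n+1}v_n+v_{n-1}$. The vectors $v_{n-1},v_n$ form a basis of $\Z^2$, and every $w\in\R^2$ satisfies
\begin{equation}\label{eq:basis}
\pm w=(w\times v_n)\,v_{n-1}-(w\times v_{n-1})\,v_n .
\end{equation}
Moreover, for $n\ge1$,
\begin{equation}\label{eq:cf}
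\frac1{2Q_n}<|Q_{n-1}\theta-P_{n-1}|<\frac1{Q_n},
\end{equation}
and $|Q\theta-P|>1/(2Q_n)$ for every nonzero $(P,Q)\in\Z^2$ with $|Q|<Q_n$.

\subsection{Slits and loops}
For $w,z,u\in\R^2$ put $c_w(z,u)=(-1)^N$, where $N$ is the number of $\bp\in\Z^2$ for which the segment $[z,z+u]$ meets $[\bp,\bp+w]$. Identities involving $z$ are always meant for almost every $z$. The mean of $N$ over $z\in T$ is $|w\times u|$, so
\begin{equation}\label{eq:cross}
\area\{z\in T: c_w(z,u)=-1\}\le|w\times u| .
\end{equation}

Up to a null set, $X_{\lambda,\mu}$ is $T\times\{\pm1\}$, and moving along the vector $u$ takes $(z,\epsilon)$ to $(z+u,c_\bx(z,u)\epsilon)$. For irrational $\theta$ the flow on $T$ is ergodic. Hence an invariant set that is neither null nor conull contains exactly one point of almost every fibre. So $\theta$ is nonergodic if and only if there is a measurable $f:T\to\{\pm1\}$ with
\begin{equation}\label{eq:cob}
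f(z+u)f(z)=c_\bx(z,u)\qquad\text{for all }u\in\R(\theta,1).
\end{equation}

We call the vectors of $\bx+\Z^2$ \emph{slits}, those of $\bx+2\Z^2$ \emph{separating slits}, and the primitive vectors of $\Z^2$ \emph{loops}. The next lemma describes the partition of $X_{\lambda,\mu}$ given by a separating slit, and the effect of a Dehn twist on it; compare \cite[\S2]{CHM}.

\begin{lemma}\label{lem:slit}
\textup{(i)} For every slit $w$ there is a measurable $f_w:\R^2\to\{\pm1\}$, unique up to sign, such that
\[
f_w(z+u)f_w(z)=c_\bx(z,u)\,c_w(z,u)\qquad\text{for all }u\in\R^2 .
\]
For $v\in\Z^2$ we have $f_w(z+v)=(-1)^{(w-\bx)\times v}f_w(z)$. In particular, $f_w$ is defined on $T$ when $w$ is separating.

\textup{(ii)} Let $w$ be separating, let $v$ be a loop with $|w\times v|\le1$, and let $w'=w+2bv$ with $b\in\Z\setminus\{0\}$. Let $C\subset T$ be the image of the strip $[0,1]w+\R v$, a cylinder of area $|w\times v|$. For a suitable choice of sign, $f_{w'}$ differs from $f_w$ exactly on a subset of $C$ of area $\frac12|w\times v|$.
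\end{lemma}

\begin{proof}
(i) The segments $[\bp,\bp+\bx]$ and $[\bp,\bp+w]$, $\bp\in\Z^2$, form a locally finite cycle mod $2$ in the plane, since each endpoint occurs twice. Thus a generic closed polygon crosses them an even number of times, and there is a function $f_w$ which changes sign at each crossing. The product of two solutions is invariant under all translations, hence constant. For $v\in\Z^2$, the parity of the number of crossings along $[z,z+v]$ is the intersection number mod $2$ of the classes $w-\bx$ and $v$ on $T$.

(ii) Let $A\subset T$ be the set covered an odd number of times by the triangle with vertices $0,w,w'$. The two halves of the side $[w,w']$ are integer translates of each other, so their crossings cancel. Hence the function $h=1-2\cdot\mathbf 1_A$ satisfies $h(z+u)h(z)=c_w(z,u)c_{w'}(z,u)$, and $f_{w'}=\pm hf_w$ by uniqueness. If $w\times v=0$, then $A$ is null. Otherwise $C$ is swept out by the distinct closed geodesics $sw+\R v$, $0<s<1$. The triangle wraps $2|b|s$ times around the geodesic with parameter $s$, so it covers the proportion $2\dz{bs}$ of it an odd number of times. Finally, $\int_0^12\dz{bs}\,ds=\frac12$.
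\end{proof}

Given an irrational $\theta$, define $w_n\in\R^2$ for $n\ge1$ by
\begin{equation}\label{eq:wn}
w_n\times v_{n-1}=2\xi_{n-1},\qquad w_n\times v_n=2\xi_n .
\end{equation}
By \eqref{eq:xi} and \eqref{eq:basis}, $w_n$ is a separating slit. By \eqref{eq:basis} and \eqref{eq:cf},
\begin{equation}\label{eq:hor}
w_n\times(\theta,1)\longrightarrow0 .
\end{equation}
Since $(w_{n+1}-w_n)\times v_n=0$, we have $w_{n+1}-w_n\in2\Z v_n$. Call $n$ a \emph{twist index} if $w_{n+1}\ne w_n$. For such $n$, Lemma~\ref{lem:slit}(ii) gives a cylinder $C_n$ in the direction $v_n$ and a set $A_n$ with
\begin{equation}\label{eq:An}
A_n\subset C_n,\qquad \area A_n=|\xi_n|,\qquad\area C_n=2|\xi_n| .
\end{equation}
For other $n$ put $A_n=\emptyset$. In both cases $\{f_{w_{n+1}}\ne f_{w_n}\}$ is $A_n$ or its complement, according to the choice of signs.

\begin{theorem}\label{thm:suff}
If $\theta$ is irrational and $\sum|\xi_n|<\infty$, then $\theta$ is nonergodic.
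\end{theorem}

\begin{proof}
Choose the signs so that $f_{w_{n+1}}=f_{w_n}$ outside $A_n$. By the Borel--Cantelli lemma, $f_{w_n}$ converges almost everywhere to some $f$. For $u\in\R(\theta,1)$ we have $c_{w_n}(\cdot,u)\to1$ in measure, by \eqref{eq:cross} and \eqref{eq:hor}. Passing to the limit in Lemma~\ref{lem:slit}(i) gives \eqref{eq:cob}.
\end{proof}

\subsection{Best approximation vectors}
Put
\[
L(t)=\log\log\bigl(16+1/\psi(t)\bigr).
\]
This function is finite, nondecreasing and at least $1$. It tends to infinity, because $\psi(t)\ll t^{-1/2}$ by Dirichlet's theorem. The estimates for $q_k$ in the next proof are classical; see \cite{La,Ch2}.

\begin{lemma}\label{lem:PM}
Condition \eqref{eq:PM} holds if and only if $\sum_{j\ge1}2^{-j}L(2^j)<\infty$.
\end{lemma}

\begin{proof}
Choose $\br_k\in q_k\bx+\Z^2$ of least norm, so that $\psi(t)=\|\br_k\|$ for $q_k\le t<q_{k+1}$. The integer vector $q_{k+1}\br_k-q_k\br_{k+1}$ is nonzero, since its first term is longer than its second, and its norm is at most $2q_{k+1}\|\br_k\|$. Together with Dirichlet's theorem this gives $q_{k+1}^{-1}\ll\|\br_k\|\ll q_{k+1}^{-1/2}$. Therefore $L(t)=\log\log q_{k+1}+O(1)$ on $[q_k,q_{k+1})$, and
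\[
\int_1^\infty\frac{L(t)}{t^2}\,dt=\sum_k\Bigl(\frac1{q_k}-\frac1{q_{k+1}}\Bigr)\log\log q_{k+1}+O(1).
\]
As $L$ is monotone, the integral converges exactly when $\sum2^{-j}L(2^j)$ does.

It remains to check that $\sum q_{k+1}^{-1}\log\log q_{k+1}$ always converges. If $q_k\le q_i<q_l<2q_k$, then $0<q_l-q_i<q_k$, so $\|\br_l-\br_i\|>\|\br_k\|$. The balls of radius $\frac12\|\br_k\|$ about the points $\br_i$ with $q_k\le q_i<2q_k$ are thus disjoint, and they lie in the ball of radius $\frac32\|\br_k\|$ about $0$. There are at most $9$ of them, so $q_{k+9}\ge2q_k$.
\end{proof}

\section{Hausdorff dimension 0}\label{s:zero}
\subsection{Summable cross products}
We first prove the converse of Theorem~\ref{thm:suff}.

\begin{theorem}\label{thm:nec}
If $\theta$ is irrational and nonergodic, then $\sum|\xi_n|<\infty$.
\end{theorem}

\begin{proof}
Let $f$ satisfy \eqref{eq:cob}, and put
\[
\kappa(h)=\area\{z\in T:f(z+h)f(z)\ne c_\bx(z,h)\}\qquad(h\in\R^2).
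\]
Then $\kappa$ vanishes on $\R(\theta,1)$. Also $\kappa(h)\to0$ as $h\to0$, by \eqref{eq:cross} and the continuity of translation in $L^1(T)$. For large $n$ let
\[
u=\frac{Q_n}2(\theta,1),\qquad e=\Bigl(\frac1{4Q_n},0\Bigr),\qquad|\alpha u+\beta e|_n=\max(|\alpha|,|\beta|).
\]
Then $|u\times e|=\frac18$ and $|(P,Q)|_n=\max(2|Q|/Q_n,\,4Q_n|Q\theta-P|)$. So $|v|_n\ge2$ for all nonzero $v\in\Z^2$, while $|v_{n-1}|_n\le4$ and $|v_n|_n\le4$.

\smallskip
\emph{Step 1: there is a slit $w$ with $|w|_n\le16\kappa(e)$.}
Let $R=(0,1)u+(0,1)e$. For $z$ outside a set of area at most $2\kappa(e)$, the value of $c_\bx$ along each side of $z+R$ is the product of the values of $f$ at the two ends. The product over the four sides is then $1$, which means that $z+R$ contains an even number of points of $\Z^2\cup(\bx+\Z^2)$. It contains at most one point of each coset, and it contains a point of $\Z^2$ for a set of $z\in T$ of area $\frac18$. So it contains one point of each coset for a set of $z$ of area at least $\frac18-2\kappa(e)>0$. The difference of the two points is a slit $w$ with $|w|_n<1$, and there is at most one such slit. Hence
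\[
\tfrac18-2\kappa(e)\le\area\bigl(R\cap(R-w)\bigr)\le\tfrac18(1-|w|_n).
\]

\smallskip
\emph{Step 2: $\xi_n\to0$, and $f_{w_n}\to f$ in measure for suitable signs.}
Let $g=ff_w$, with $w$ from Step 1. The product $g(z+h)g(z)$ is $\Z^2$-periodic in $z$; let $D(h)$ be the area of the set of $z\in T$ where it equals $-1$. The function $D$ is subadditive, and $D(h)\le\kappa(h)+|w\times h|$ by Lemma~\ref{lem:slit}(i) and \eqref{eq:cross}. So for $h=\alpha u+\beta e$ with $|h|_n\le8$,
\begin{equation}\label{eq:D}
D(h)\le D(\alpha u)+D(\beta e)\le\kappa(\beta e)+2|w|_n=o(1)\qquad(n\to\infty),
\end{equation}
uniformly in $h$. Take $h=v_i$ with $i\in\{n-1,n\}$. If $(w-\bx)\times v_i$ were odd, we would have $D(v_i)=1$. So for large $n$ both numbers are even, and $w$ is separating. Since $|w\times v_i|\le|w|_n=o(1)$, it follows that $w=w_n$ and $\xi_n\to0$.

Now $g$ is a function on $T$. Averaging \eqref{eq:D} over the fundamental parallelogram spanned by $v_{n-1}$ and $v_n$ gives $2\area\{g=1\}\area\{g=-1\}=o(1)$. Thus one of $\pm f_{w_n}$ agrees with $f$ outside a set of area $o(1)$.

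\smallskip
\emph{Step 3: the sum of $|\xi_n|$ over the twist indices is finite.}
With the signs of Step 2, the sets $\{f_{w_{n+1}}\ne f_{w_n}\}$ and $A_n$ both have area $o(1)$, so they coincide for large $n$. For $i\ne l$ the map $z\mapsto(z\times v_i,z\times v_l)$ is a surjective endomorphism of $T$, and so preserves area. Hence cylinders in the directions $v_i$ and $v_l$ are independent events, and \eqref{eq:An} gives
\[
\area(A_i\cap A_l)\le4\area A_i\,\area A_l .
\]
Suppose $\sum\area A_n=\infty$. For every large $m$ there is then an $m'>m$ such that $\sigma=\sum_{m\le n<m'}\area A_n$ lies in $[\frac1{16},\frac18]$. The points that belong to exactly one of these $A_n$ fill an area at least $\sigma-4\sigma^2\ge\frac1{32}$. At these points $f_{w_m}\ne f_{w_{m'}}$, which contradicts Step 2.

\smallskip
\emph{Step 4: the remaining indices.}
If there are finitely many twist indices, then $w_n$ is eventually constant, and parallel to $(\theta,1)$ by \eqref{eq:hor}. In that case $|\xi_n|\ll1/Q_{n+1}$, which is summable. Otherwise, let $m<m'$ be consecutive twist indices. For $m\le n\le m'$ we have $2\xi_n=w_{m'}\times v_n$. Expanding $v_n$ in terms of $v_m$ and $v_{m'}$ gives
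\[
\xi_n=\frac{v_n\times v_{m'}}{v_m\times v_{m'}}\,\xi_m+\frac{v_m\times v_n}{v_m\times v_{m'}}\,\xi_{m'} .
\]
For $i<l$, the recurrence for convergents shows that $K_{i,l}=|v_i\times v_l|$ satisfies $K_{i,l+1}\ge K_{i,l}+K_{i,l-1}$ and $K_{i-1,l}\ge K_{i,l}+K_{i+1,l}$. So the two coefficients are at most $2^{-\lfloor(n-m)/2\rfloor}$ and $2^{-\lfloor(m'-n)/2\rfloor}$ in absolute value. Thus $\sum_{n=m}^{m'}|\xi_n|\le4(|\xi_m|+|\xi_{m'}|)$, and Step 3 finishes the proof.
\end{proof}

\subsection{Liouville directions}
\begin{theorem}\label{thm:zero}
If \eqref{eq:PM} fails, then every irrational nonergodic $\theta$ is a Liouville number. Consequently $\Hdim\NE(X_{\lambda,\mu},\omega)=0$.
\end{theorem}

\begin{proof}
Let $\theta$ be irrational and not Liouville, and let $t$ be so large that $\psi(t)<\psi(1)$. Choose an integer $1\le q\le t$ and $\br\in q\bx+\Z^2$ with $\|\br\|=\psi(t)$. There is $c>0$, independent of $t$, such that $|\br\times v_n|\le\frac12$ whenever $n\ge0$ and $Q_n\le c/\psi(t)$. We claim that
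\begin{equation}\label{eq:big}
\max(|\xi_{n-1}|,|\xi_n|)\ge\frac1{4t}\qquad\text{if }n\ge1\text{ and }Q_n\le c/\psi(t).
\end{equation}
Otherwise, by \eqref{eq:wn}, the cross products of the integer vector $qw_n-\br$ with $v_{n-1}$ and $v_n$ are less than $1$ in absolute value. This vector is then zero, so $\|w_n\|\le\psi(t)<\psi(1)=\dist(\bx,\Z^2)$. That is impossible, because $w_n\in\bx+\Z^2$.

Since $\theta$ is not Liouville, there is $N\ge2$ with $Q_{n+1}\le Q_n^N$ for all large $n$, and so $\log Q_n\ll N^n$. Hence, for large $t$, the number of indices to which \eqref{eq:big} applies is $\gg L(t)$. Taking $t=2^j$ for $j\ge j_0$, we find
\[
8\sum_n|\xi_n|\ \ge\ \sum_{j\ge j_0}2^{-j}\,\#\{n:|\xi_n|\ge2^{-j-2}\}\ \gg\ \sum_{j\ge j_0}2^{-j}L(2^j).
\]
The last series diverges by Lemma~\ref{lem:PM}, so $\theta$ is ergodic by Theorem~\ref{thm:nec}. The second assertion follows because the Liouville numbers have Hausdorff dimension $0$ \cite[\S10.3]{Fa}.
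\end{proof}

\section{Hausdorff dimension 1/2}\label{s:half}
Fix $r>1$, and put
\[
B_n=\lceil\exp(r^n)\rceil,\qquad M_n=B_0B_1\cdots B_{n-1},
\]
so that $\log M_n\sim r^n/(r-1)$. We build a tree whose nodes of level $n$ are words $(a_0,\dots,a_n)$, each with exactly $B_n$ children. Condition \eqref{eq:PM} is not used until the final paragraph of this section.

\subsection{Tree of partial quotients}
The following lemma selects the children.

\begin{lemma}\label{lem:select}
Let $y,s\in\R$ and let $B\ge1$ be an integer. At least $B$ integers $b\in[1,4B]$ satisfy
\[
\dz{by-s}\ge\min\bigl(\tfrac18,B\dz y\bigr).
\]
\end{lemma}

\begin{proof}
Let $k$ be the largest integer in $[1,2B]$ with $k\dz y\le\frac12$. Then $\dz{ky}=k\dz y\ge\min(\frac14,2B\dz y)$. By the triangle inequality, each of the $2B$ pairs $\{b,b+k\}$, $1\le b\le2B$, contains a solution. No integer lies in more than two of these pairs.
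\end{proof}

The numbers $\xi_{-1},\dots,\xi_n$ depend only on $(a_0,\dots,a_n)$. Since $\bx\notin2\Z^2$, we can choose the root $a_0\in\{0,1\}$ with $\xi_0\ne0$. Suppose that $(a_0,\dots,a_n)$ is a node with $\xi_n\ne0$, and put
\[
y_n=1/|\xi_n|\ge2 .
\]
By Lemma~\ref{lem:select} we can fix $B_n$ integers $b\in[1,4B_n]$ for which the numbers
\[
\tau=by_n-\xi_{n-1}/\xi_n,\qquad d_n=\dz\tau
\]
satisfy
\begin{equation}\label{eq:select}
d_n\ge\min\bigl(\tfrac18,B_n\dz{y_n}\bigr).
\end{equation}
The distances from $\tau$ to $\lfloor\tau\rfloor$ and $\lfloor\tau\rfloor+1$ are $d_n$ and $1-d_n$, in some order.

\begin{definition}\label{def:child}
The \emph{child} belonging to $b$ is obtained by appending an integer $a_{n+1}\in\{\lfloor\tau\rfloor,\lfloor\tau\rfloor+1\}$ such that
\[
|a_{n+1}-\tau|=
\begin{cases}
d_n&\text{if }d_n\ge2^{-n-3}\quad\text{(a \emph{descent})},\\
1-d_n&\text{if }d_n<2^{-n-3}\quad\text{(a \emph{stall})}.
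\end{cases}
\]
\end{definition}

Since $|\tau-by_n|\le y_n/2$, we have $1\le a_{n+1}\le5B_ny_n$. Different $b$ give values of $\tau$ at least $2$ apart, and hence different children. As $\tau\xi_n=\pm b-\xi_{n-1}$, the recurrence \eqref{eq:rec} reads $\xi_{n+1}\equiv(a_{n+1}-\tau)\xi_n\pmod1$. The right side is nonzero and at most $\frac12$ in absolute value. So $\xi_{n+1}\ne0$, the construction continues, and
\begin{equation}\label{eq:y}
y_{n+1}=
\begin{cases}
y_n/d_n\ \ge 2y_n&\text{at a descent},\\
y_n/(1-d_n)&\text{at a stall}.
\end{cases}
\end{equation}
In both cases $y_n\le y_{n+1}\le2^{n+3}y_n$. Since $Q_{n+1}\le6B_ny_nQ_n$, there is a constant $C>0$, the same for all nodes, such that
\begin{equation}\label{eq:Q}
Q_n\le M_n\exp(Cn^3).
\end{equation}
In particular $\log Q_n\ll r^n$.

The next estimate is the heart of the proof.

\begin{proposition}\label{prop:stall}
Along every branch of the tree, and for every $j\ge1$,
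\[
\#\{n\ge0:2^{j-1}<y_n\le2^j\}\ll j+L(2^j).
\]
\end{proposition}

\begin{proof}
Since $y_n$ is nondecreasing,
\[
S=\{n\ge j:\ 2^{j-1}<y_n\le y_{n+1}\le2^j\}
\]
is a set of consecutive integers, and it contains all but at most $j+1$ of the indices to be counted. We may assume that $S$ is nonempty. Let $m=\min S$.

We first show that $d_n$ grows rapidly on $S$. Let $n\in S$. Then $y_{n+1}<2y_n$, so step $n$ is a stall and $d_n<2^{-j-3}$. By \eqref{eq:select},
\begin{equation}\label{eq:near}
\dz{y_n}\le d_n/B_n\le d_n .
\end{equation}
By \eqref{eq:y}, the difference $y_{n+1}-y_n=d_ny_{n+1}$ lies in $[2d_n,\frac18]$. Therefore
\[
\dz{y_{n+1}}\ge(y_{n+1}-y_n)-\dz{y_n}\ge d_n .
\]
If also $n+1\in S$, then \eqref{eq:near} for $n+1$ gives $d_{n+1}\ge B_{n+1}d_n$. Hence
\begin{equation}\label{eq:grow}
1\ge d_n\ge B_nd_m\qquad(n\in S,\ n>m).
\end{equation}

Next we bound $d_m$ from below. Let $q$ be the integer nearest to $y_m$, so that $2\le q\le2^j$. By \eqref{eq:near}, the numbers $q|\xi_m|=q/y_m$ and $q|\xi_{m+1}|=(1-d_m)q/y_m$ are both within $2d_m$ of $1$. So $q\bx\times v_m$ and $q\bx\times v_{m+1}$ are within $4d_m$ of integers. Applying \eqref{eq:basis} to $q\bx$, we get
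\begin{equation}\label{eq:start}
\psi(2^j)\le\dist(q\bx,\Z^2)\le4d_m\bigl(\|v_m\|+\|v_{m+1}\|\bigr)\ll d_mQ_{m+1}.
\end{equation}

For $n\in S$ with $n>m$, \eqref{eq:grow} and \eqref{eq:start} give $\exp(r^n)\le B_n\ll Q_{m+1}/\psi(2^j)$. Taking logarithms and using $\log Q_{m+1}\ll r^m$, we obtain
\[
r^{n-m}\ll\log\bigl(16+1/\psi(2^j)\bigr).
\]
Thus $n-m\ll L(2^j)$.
\end{proof}

\subsection{The Cantor set arising from the tree}
Let $F(r)$ be the set of all $\theta=[a_0;a_1,a_2,\dots]$ given by infinite branches of the tree.

\begin{lemma}\label{lem:dim}
$\Hdim F(r)\ge1/(1+r)$.
\end{lemma}

\begin{proof}
The irrationals whose expansion begins with a given node of level $n$ are those of an open interval of length $1/(Q_n(Q_n+Q_{n-1}))$. The $M_n$ intervals of level $n$ are disjoint, and by \eqref{eq:Q} each has length at least
\[
\ell_n=\tfrac12M_n^{-2}\exp(-2Cn^3).
\]
Let $\nu$ be the probability measure on $F(r)$ which gives each of them mass $1/M_n$.

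Fix $0<s<1/(1+r)$, and let $J$ be an interval with $\ell_{n+1}\le|J|<\ell_n$. It meets at most $2$ intervals of level $n$, and at most $3|J|/\ell_{n+1}$ intervals of level $n+1$. Since $\ell_{n+1}M_{n+1}=M_n^{-r+o(1)}$, we get
\[
\nu(J)\le\Bigl(\frac2{M_n}\Bigr)^{1-s}\Bigl(\frac{3|J|}{\ell_{n+1}M_{n+1}}\Bigr)^{s}=M_n^{(1+r)s-1+o(1)}\,|J|^s .
\]
So $\nu(J)\le|J|^s$ for all sufficiently short intervals $J$. By the mass distribution principle \cite[\S4.1]{Fa}, this implies $\Hdim F(r)\ge s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If \eqref{eq:PM} fails, apply Theorem~\ref{thm:zero}. Suppose that it holds. By Proposition~\ref{prop:stall} and Lemma~\ref{lem:PM}, every $\theta\in F(r)$ satisfies
\[
\sum_{n\ge0}|\xi_n|=\sum_{n\ge0}\frac1{y_n}\ll\sum_{j\ge1}2^{-j}\bigl(j+L(2^j)\bigr)<\infty .
\]
So $F(r)\subset\NE(X_{\lambda,\mu},\omega)$ by Theorem~\ref{thm:suff}. Letting $r\to1$ in Lemma~\ref{lem:dim} gives $\Hdim\NE(X_{\lambda,\mu},\omega)\ge\frac12$, and \eqref{eq:Masur} gives equality.
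\end{proof}

\end{document}
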